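\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\vk}{\varkappa}
\newcommand{\dd}{\mathsf d}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent #1.\ }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Thermal Equilibrium of Vortices]{Thermal noise selects the global minimizer in the Ginzburg-Landau equations}
\author{Claude}
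\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gor'kov-\'Eliashberg equations with thermal noise, discretized at an arbitrary fixed multiple of the coherence length $\eps$. Iyer and Spirn conjectured that the invariant measure of a stochastically forced superconductor concentrates, as $\eps\to0$, on limits of global minimizers. We prove this for the induced field and the vortex density whenever the temperature tends to zero, however slowly, and obtain a full large deviation principle. We also show that the conclusion fails at every small fixed temperature.
\end{abstract}
\maketitle

\section{Introduction.}

Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. A superconductor with cross section $\Omega$, placed in an applied field of strength $h=h_{ex}$, has the Ginzburg-Landau energy
\begin{equation}\label{e:GL}
\int_\Omega \frac12|\nabla u-iAu|^2+\frac1{4\eps^2}(1-|u|^2)^2+\frac12(\curl A-h)^2 .
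\end{equation}
Let $\xi_m\in H^1_0(\Omega)$ solve $-\Delta\xi_m+\xi_m+1=0$. Global minimizers of \eqref{e:GL} acquire vortices at the first critical field $h_{c_1}\sim|\ln\eps|/(2\max|\xi_m|)$. Sandier and Serfaty \cite{SS,SSbook} showed that their vortex density is governed by an obstacle problem.

The vortex-free Meissner state remains a local minimizer far above $h_{c_1}$ \cite{Serfaty}. Hence the gradient flow of \eqref{e:GL}, which is the Gor'kov-\'Eliashberg system, need not find the global minimizer. Iyer and Spirn \cite{IS} proposed thermal noise as the missing mechanism, and analyzed a heuristic equation for one vortex near the boundary. For the full system they conjectured that sufficiently strong forcing produces a unique invariant measure, and that as $\eps\to0$ this measure concentrates on limits of global minimizers \cite[Conjecture 2.4]{IS}. They suggested that a noise variance of order at least $1/\ln h$ should suffice.

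The conjecture leaves the forcing unspecified. We take thermal noise at temperature $T$. This is white in space and time, and so needs a cutoff in two dimensions. We use the standard gauge invariant discretization \cite{Du}, with a mesh that is any fixed multiple of $\eps$. Our results are as follows.
\begin{enumerate}
\item For every $T>0$ there is a unique invariant measure, and every solution converges to it in law (Proposition~\ref{p:erg}).
\item If $T\to0$ at any rate as $\eps\to0$, then the induced field and the vortex density converge to the limits of those of global minimizers. The field obeys a large deviation principle whose rate function is the mean-field energy (Theorem~\ref{t:main}).
\item At every small fixed $T>0$ this convergence fails (Theorem~\ref{t:sharp}).
\end{enumerate}
Thus no lower bound on the noise is needed and, among small temperatures, $T\to0$ is exactly the right hypothesis. In particular, the value $T\sim1/\ln h$ is covered.

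The difficulty is entropy. When $h\sim|\ln\eps|$, the competing states differ in energy by $O(|\ln\eps|^2)$. A typical sample carries a thermal energy of order $T\eps^{-2}$, so Laplace's method applies only if $T\ll\eps^2|\ln\eps|^2$. Moreover, if $T\gg1/|\ln\eps|$ one expects $\eps^{-2+o(1)}$ thermally excited vortex pairs. We must show that these pairs change neither the stiffness of the condensate nor the cost $\pi|\ln\eps|$ of a free vortex, to leading order and uniformly in the size of the lattice.

Stochastic vortex dynamics has been studied numerically in \cite{DDG}, and rigorously, without magnetic field, in \cite{CM}. The continuum equations with white noise on a torus are globally well posed \cite{BC}. Concentration of Gibbs measures in joint limits like ours is known for one dimensional scalar models \cite{Weber,SSS}. For the planar XY model without a field, the binding of vortices at low temperature is the theorem of Fr\"ohlich and Spencer \cite{FS}; see \cite{DG} for diluted lattices. We know of no earlier derivation of the first critical field or the obstacle problem in this range of temperatures.

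Our proof bounds the free energy of a magnetic field from below by the ease of \emph{detecting} that field in independent noise. The inequality behind this is an XY version of one proved by Regev and Stephens-Davidowitz for Gaussians on lattices \cite{RSD}. We obtain it by the duplication method of \cite{Ginibre,MMP}. The idea of studying a spin system through statistical reconstruction on the Nishimori line comes from Garban and Spencer \cite{GS}, who built on \cite{Abbe} in dimensions three and higher. Our detector is a multiscale error correction scheme in the spirit of \cite{BH}. The sharp vortex cost comes from the integrality of degrees and a decomposition of the Coulomb kernel of Fefferman-de la Llave type \cite{FL}.

\subsection*{Plan of this paper}
Section~\ref{s:results} contains the statements and Section~\ref{s:corr} the correlation inequalities. Section~\ref{s:conc} deduces Theorem~\ref{t:main} from an asymptotic formula for the free energy. That formula is proved in Section~\ref{s:free}, using a reconstruction result established in Section~\ref{s:dec}. Section~\ref{s:sharp} treats fixed temperatures, and Appendix~\ref{s:erg} proves ergodicity.

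\section{Main Results.}\label{s:results}

\subsection{The Thermally Forced Equations.}
Fix $\vk>0$ and let $a=\sqrt\vk\,\eps$. Let $\Omega_a$ be the largest component of the union of the closed squares of $a\mathbb Z^2$ contained in $\Omega$. We call these squares plaquettes. The order parameter $u_x\in\mathbb C$ lives on the vertices of $\Omega_a$. The potential $\alpha_e\in\mathbb R$, which represents $\int_eA$, lives on the oriented edges $e=(x,y)$.

Write $\nabla\theta_e=\theta_y-\theta_x$, and let $\dd\alpha_p$ be the circulation of $\alpha$ around the plaquette $p$. Since $\Omega$ is simply connected, $\dd$ is onto, also over $\mathbb Z$, and its kernel consists of the gradients. We use $\ip\cdot\cdot$ and $\|\cdot\|$ for the unweighted $\ell^2$ structure, and $\dd^*$ for the adjoint of $\dd$. The norm of $L^2(\Omega)$ is $\|\cdot\|_2$, and $H^{-1}$ is dual to $H^1_0(\Omega)$ with the norm $\|\nabla\cdot\|_2$. Functions on plaquettes are identified with step functions vanishing off $\Omega_a$, and $\Pi g$ is the step function of plaquette averages of $g$.

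The induced field is $B=a^{-2}\dd\alpha$, and the discrete form of \eqref{e:GL} is
\begin{gather*}
G(u,\alpha)=H_\alpha(u)+\frac12\int_{\Omega_a}(B-h)^2,\\
H_\alpha(u)=\frac12\sum_{e=(x,y)}|u_y-e^{i\alpha_e}u_x|^2+\frac\vk4\sum_x(1-|u_x|^2)^2 .
\end{gather*}
The current is $j_e=\operatorname{Im}(e^{-i\alpha_e}\bar u_xu_y)$, and the vorticity is $\mu=a^{-2}\dd(j+\alpha)$. In the temporal gauge, the Gor'kov-\'Eliashberg equations at temperature $T$ read
\begin{equation}\label{e:SGE}
\partial_tu_x=-a^{-2}\partial_{u_x}G+a^{-1}\sqrt{2T}\,\dot W_x,\qquad
\partial_t\alpha_e=-\partial_{\alpha_e}G+\sqrt{2T}\,\dot W_e .
\end{equation}
Here $\mathbb C$ is identified with $\mathbb R^2$, and the $W$'s are independent standard Brownian motions. To pass to the Coulomb gauge, write $\alpha=\alpha^\perp+\nabla\chi$ with $\alpha^\perp\in\operatorname{ran}\dd^*$ and $\sum\chi_x=0$, and set $\tilde u=e^{-i\chi}u$.

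\begin{proposition}\label{p:erg}
For every $T>0$, solutions of \eqref{e:SGE} are global and $(\tilde u,\alpha^\perp)$ is a Markov process. Its unique invariant probability measure is $\bP\propto e^{-G/T}d\tilde u\,d\alpha^\perp$. From any initial state, its law converges to $\bP$ in total variation.
\end{proposition}

\subsection{Concentration on Global Minimizers.}
All limits are taken along a sequence $\eps\to0$ for which
\begin{equation}\label{e:Lambda}
|\ln\eps|/h\to\Lambda\in[0,\infty).
\end{equation}
For $b\in H^{-1}$ define
\begin{gather*}
F_\Lambda(b)=\sup\Big\{\int b\phi-\frac12\|\nabla\phi\|_2^2:\ \phi\in H^1_0(\Omega),\ |\phi|\le\frac\Lambda2\Big\},\\
\mathcal E(b)=F_\Lambda(b)+\frac12\|b-1\|_2^2 ,
\end{gather*}
with $\mathcal E=\infty$ off $L^2$. We also have
\begin{equation}\label{e:dual}
F_\Lambda(b)=\inf_{m\in C_c^\infty(\Omega)}\ \frac12\|b-m\|_{H^{-1}}^2+\frac\Lambda2\|m\|_{L^1}.
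\end{equation}
Indeed, the right side is convex and continuous, and its conjugate is $\frac12\|\nabla\phi\|_2^2$ restricted to $|\phi|\le\Lambda/2$.

Let $\phi_*$ minimize $\int\frac12|\nabla\phi|^2+\frac12\phi^2-\phi$ over the same set of $\phi$, and put
\[
h_*=1-\phi_*,\qquad \mu_*=-\Delta h_*+h_* .
\]
The variational inequality for $\phi_*$ says that it attains the supremum in $F_\Lambda(h_*)$. Hence
\begin{equation}\label{e:convex}
\mathcal E(b)\ge\mathcal E(h_*)+\tfrac12\|b-h_*\|_2^2 .
\end{equation}
By \cite{SS,SSbook}, for $h\ll\eps^{-2}$ the induced field and vorticity of global minimizers of \eqref{e:GL}, divided by $h$, converge to $h_*$ and $\mu_*$. If $\Lambda\ge2\max|\xi_m|$, then $h_*=1+\xi_m$ and $\mu_*=0$. Otherwise $\mu_*\neq0$.

\begin{theorem}\label{t:main}
Assume \eqref{e:Lambda} and $T=T_\eps\to0$. Under $\bP$, the field $B/h$ satisfies a large deviation principle in $H^{-1}$ with speed $h^2/T$ and good rate function $\mathcal E-\mathcal E(h_*)$. In particular, there is $c=c(\Omega)>0$ such that for each $\delta>0$ and all small $\eps$,
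\[
\bP\big(\|B/h-h_*\|_{H^{-1}}\ge\delta\big)\le\exp(-c\delta^2h^2/T).
\]
Moreover, $h^{-1}\int\mu\varphi\to\int\varphi\,d\mu_*$ in probability for every $\varphi\in C_c^\infty(\Omega)$.
\end{theorem}

Thus, if $h\ge(1+\delta)h_{c_1}$, a solution starting from the Meissner state eventually has a vorticity of order $h$ with high probability, distributed like that of a global minimizer.

\begin{theorem}\label{t:sharp}
There is $T_0=T_0(\vk)>0$ with the following property. Fix $T\in(0,T_0)$, and assume \eqref{e:Lambda} with $\Lambda\ge2\max|\xi_m|$. Then for some $\delta>0$ we have $\bP(\|B/h-h_*\|_{H^{-1}}\le\delta)\to0$.
\end{theorem}

\subsection{The Free Energy of a Magnetic Field.}
Let
\[
Z(\alpha)=\int e^{-H_\alpha(u)/T}du,\qquad F(\alpha)=-T\ln\frac{Z(\alpha)}{Z(0)} .
\]
By gauge invariance, $F$ depends only on $\dd\alpha$ modulo $2\pi$, and we also write it as $F(B)$. The heart of the paper is the following result.

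\begin{theorem}\label{t:free}
Assume \eqref{e:Lambda} and $T\to0$. If step functions $b_\eps$ converge to $b$ in $H^{-1}$, then $h^{-2}F(hb_\eps)\to F_\Lambda(b)$.
\end{theorem}

\begin{remark*}
Since $\vk$ is arbitrary, a diagonal argument extends Theorem~\ref{t:main} to meshes with $a/\eps\to0$ slowly enough. We do not treat the renormalized continuum equation, in which $a\to0$ first. Nor do we estimate the time needed to reach equilibrium, or count individual vortices in the window $h=(1+o(1))h_{c_1}$, where Theorem~\ref{t:main} gives only $\mu/h\to0$.
\end{remark*}

\section{Correlation Inequalities.}\label{s:corr}

Given couplings $J_e\ge0$ on a finite graph, set
\[
\mathcal Z_J(\alpha)=\int\exp\Big(\sum_eJ_e\cos(\nabla\theta_e-\alpha_e)\Big)d\theta,\qquad
\cR_J(\alpha)=\frac{\mathcal Z_J(\alpha)}{\mathcal Z_J(0)} .
\]
Angles are always integrated against normalized Haar measure.

\begin{lemma}\label{l:gin}
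\textup{(i)} $\cR_J(\alpha)$ is nonincreasing in each $J_e$, and $\cR_{J+J'}\le\cR_J\cR_{J'}\le1$.

\textup{(ii)} Let the $J_e$ be independent bounded random variables, and let $\bar Z$ be the expectation of $\mathcal Z_J$. Then for all $\alpha$ and $\eta$,
\begin{equation}\label{e:RSD}
2\bar Z(\alpha)\bar Z(\eta)\le\bar Z(0)\big(\bar Z(\eta+\alpha)+\bar Z(\eta-\alpha)\big).
\end{equation}
\end{lemma}

\begin{proof}
In the double integral $\mathcal Z_J(X+X')\mathcal Z_{J'}(X-X')$ substitute $\theta=\varphi+\psi$ and $\theta'=\varphi-\psi$. This substitution preserves Haar measure. With $s=\nabla\varphi-X$ and $t=\nabla\psi-X'$, each edge contributes to the exponent
\[
J\cos(s+t)+J'\cos(s-t)=(J+J')\cos s\cos t+(J'-J)\sin s\sin t .
\]
For (ii), let $J'$ be an independent copy of $J$ and expand the exponentials. All moments of the form $(J_e+J_e')^k(J_e'-J_e)^l$ are nonnegative, since they vanish for odd $l$. Hence
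\[
K(X,X'):=\bar Z(X+X')\bar Z(X-X')=\sum_ic_i\,g_i(X)g_i(X')
\]
with $c_i\ge0$ and $g_i$ real. So $2K(X,X')\le K(X,X)+K(X',X')$. The choice $X=(\eta+\alpha)/2$, $X'=(\eta-\alpha)/2$ gives \eqref{e:RSD}.

For (i), take $J'=J$ and $X=X'=\alpha/2$. Up to a positive factor, $\partial_{J_e}\ln\cR_J(\alpha)$ is the same double integral with the extra factor
\[
\cos(s_e+t_e)-\cos(s_e-t_e)=-2\sin s_e\sin t_e .
\]
The expansion is now minus a sum of squares, as in \cite{MMP}. This proves monotonicity, and $\cR_J\le\cR_0=1$. Finally, join two copies of the graph, with couplings $J$ and $J'$, by vertical edges on which $\alpha=0$. As the vertical coupling increases from $0$ to $\infty$, the ratio decreases from $\cR_J\cR_{J'}$ to $\cR_{J+J'}$.
\end{proof}

Let $\bE_\alpha$ be the expectation for the density $e^{-H_\alpha/T}/Z(\alpha)$. Put $r_x=|u_x|$ and $n_x=r_x^2$, and let $\varpi$ be the law of $r$ when $\alpha=0$. In polar coordinates,
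\begin{equation}\label{e:polar}
e^{-F(\alpha)/T}=\int\cR_{J(r)}(\alpha)\,\varpi(dr),\qquad J(r)_e=r_xr_y/T .
\end{equation}
In particular $F\ge0$. The density of $\varpi$ is $\mathcal Z_{J(r)}(0)$ times a product of one-site factors. Ginibre's inequalities \cite{Ginibre} say that all first and second derivatives of $\ln\mathcal Z_J(0)$ in $J$ are nonnegative. So this density is log-supermodular. Consequently $\varpi$ satisfies the FKG inequality, and its conditional laws increase stochastically with the conditioning values.

Integration by parts gives $\bE_0[u_x\cdot\partial_{u_x}H_0]=2T$, that is,
\begin{multline}\label{e:virial}
\frac12\sum_{y\sim x}\bE_0|u_x-u_y|^2+\vk\,\bE_0(n_x-1)^2\\
=2T+\vk(1-\bE_0n_x)+\frac12\sum_{y\sim x}\bE_0(n_y-n_x).
\end{multline}
Evaluating this where $\bE_0n_x$ is largest shows that $\bE_0n_x\le1+2T/\vk$ for all $x$. Hence
\begin{equation}\label{e:Q}
\cQ(f):=\frac12\sum_{e=(x,y)}f_e^2\,\bE_0(n_x+n_y)\le(1+2T/\vk)\|f\|^2 .
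\end{equation}

\begin{lemma}\label{l:lip}
For all $\alpha$ and $f$ we have $\partial_f^2F(\alpha)\le\bE_\alpha\partial_f^2H_\alpha\le\cQ(f)$, and
\begin{equation}\label{e:lip}
|\partial_fF(\alpha)|^2\le2F(\alpha)\cQ(f),\qquad\big|\sqrt{2F(\alpha+f)}-\sqrt{2F(\alpha)}\big|\le\sqrt{\cQ(f)} .
\end{equation}
Moreover, for $T\le1$ the map $B\mapsto\sqrt{F(B)}$ is Lipschitz in $H^{-1}$, uniformly in $\eps$ and $T$.
\end{lemma}

\begin{proof}
The first inequality drops a variance. Next, $\partial_f^2H_\alpha\le\frac12\sum f_e^2(n_x+n_y)$. By Lemma~\ref{l:gin}(i) and FKG,
\[
\bE_\alpha n_x=\frac{\int n_x\cR_{J(r)}(\alpha)\,d\varpi}{\int\cR_{J(r)}(\alpha)\,d\varpi}\le\bE_0n_x .
\]
This proves the second inequality. Therefore $0\le F(\alpha)+t\,\partial_fF(\alpha)+t^2\cQ(f)/2$ for all $t$, which gives \eqref{e:lip}.

The least norm of an $f$ with $\dd f=a^2B$ is $\sup\{\int B\psi:\|\dd^*\psi\|\le1\}$, where $\psi$ ranges over step functions. Given $\psi$, assign to each interior vertex the mean of its four neighbouring values, and to each boundary vertex the value zero. Interpolate bilinearly, and add a multiple of a rescaled bump on each plaquette to restore the averages. This gives $\tilde\psi\in H^1_0(\Omega)$ with $\Pi\tilde\psi=\psi$ and $\|\nabla\tilde\psi\|_2\le C\|\dd^*\psi\|$. So the least norm is at most $C\|B\|_{H^{-1}}$.
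\end{proof}

In the next two results, distances are measured in lattice units.

\begin{lemma}\label{l:mod}
For every $\delta>0$ there are $K,c>0$ such that the following holds for all small $T$. If the box $Q$ of radius $K$ about $x$ lies in the interior of $\Omega_a$, then $\varpi(r_x\le1-\delta\mid r|_{Q^c})\le e^{-c/T}$.
\end{lemma}

\begin{proof}
By monotonicity we may condition on $r=0$ off $Q$. We then have the finite dimensional Gibbs measure of $H_0$ on $Q$ with zero boundary values. By Laplace's method, it suffices to show that $|u_x|>1-\delta$ for every minimizer $u$.

The function $v=|u|$ is also a minimizer, so $-\Delta v=\vk v(1-v^2)$ for the graph Laplacian. Let $\varphi$ be the first Dirichlet eigenfunction of $Q$, normalized by $\varphi_x=\max\varphi=1$, and let $\lambda$ be its eigenvalue. For large $K$ we have $\lambda<\vk$. Then $v\not\equiv0$, and so $v>0$ in $Q$. Let $t=\min_Qv/\varphi$ be attained at $y$. There $-\Delta v\le\lambda v$, so $v_y^2\ge1-\lambda/\vk$. Finally $v_x\ge t\ge v_y$, and $\lambda\to0$ as $K\to\infty$.
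\end{proof}

We now replace the Gibbs measure by independent noise. For a large parameter $\beta$, let
\[
w(t)=(1-e^{-\sqrt\beta})\frac{e^{\beta\cos t}}{I_0(\beta)}+e^{-\sqrt\beta},
\]
a probability density on the circle. Under $\PP_\alpha$, let the variables $\eta_e\in(-\pi,\pi]$ be independent with densities $w(\cdot-\alpha_e)$.

\begin{proposition}\label{p:test}
For every $\delta>0$ there is $K$ such that the following holds if $\beta\ge\beta_0(\delta)$ and $T\le T_1(\delta,\beta)$. Let $\cT$ be an event, invariant under $\eta\mapsto-\eta$, that depends only on the variables $e^{i\dd\eta_p}$ with $p$ at distance more than $K$ from $\partial\Omega_a$. Then for every $\alpha$,
\[
F(\alpha)\ge\frac{1-3\delta}{\beta}\,\ln\frac{\PP_0(\cT)}{\PP_\alpha(\cT)} .
\]
\end{proposition}

\begin{proof}
Let $E'$ be the set of edges far enough from the boundary for Lemma~\ref{l:mod} to apply to both endpoints. All auxiliary couplings below vanish off $E'$.

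\step1 Put $\bar Z(\alpha)=\int\prod_{E'}w(\nabla\theta_e-\alpha_e)\,d\theta$ and $\bar\cR=\bar Z/\bar Z(0)$. Up to a constant factor, $\bar Z$ has the form in Lemma~\ref{l:gin}(ii), with $J_e\in\{0,\beta\}$. Since $\cT$ is gauge invariant, $\int_\cT\bar Z(\eta\mp\alpha)\,d\eta=\PP_{\pm\alpha}(\cT)$, and these two probabilities agree by symmetry. Integrating \eqref{e:RSD} over $\eta\in\cT$ gives
\begin{equation}\label{e:test}
\bar\cR(\alpha)\,\PP_0(\cT)\le\PP_\alpha(\cT).
\end{equation}

\step2 Expanding the product writes $\bar\cR$ as an average of $\cR_{\beta\omega}$ over $\omega\in\{0,1\}^{E'}$. Under the averaging measure, and given all other edges, $\omega_e=0$ with probability at least $e^{-\sqrt\beta}/\max w\ge e^{-2\sqrt\beta}$. Let $\omega^1,\omega^2,\dots$ be independent fields whose entries are independent and vanish with probability $e^{-2\sqrt\beta}$. Each of them dominates $\omega$. So by Lemma~\ref{l:gin}(i), the mean of $\cR_{\beta\omega^i}$ is at most $\bar\cR$.

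\step3 We use the theorem of Liggett, Schonmann and Stacey \cite[Theorem 1.3]{LSS}. Suppose that each variable of a $\{0,1\}$-valued field vanishes with conditional probability at most $q$, given all variables beyond a fixed distance. If $q$ is small, the field dominates an independent one that vanishes with probability $Cq^c$, where $C,c>0$ depend only on that distance.

By Lemma~\ref{l:mod}, $J(r)$ therefore dominates independent couplings that equal $0$ with probability $e^{-c'/T}$, and $(1-\delta)^2/T$ otherwise. Here $c'=c'(\delta)>0$. Let $m=\lfloor(1-\delta)^2/(\beta T)\rfloor$. If $\sqrt\beta\ge2/c'$, then $e^{-2m\sqrt\beta}\ge e^{-c'/T}$. So these couplings in turn dominate $\beta(\omega^1+\dots+\omega^m)$. Now \eqref{e:polar}, Lemma~\ref{l:gin}(i) and Step 2 give $e^{-F(\alpha)/T}\le\bar\cR(\alpha)^m$. Since $\bar\cR\le1$ and $Tm\ge(1-3\delta)/\beta$ for small $T$, the result follows from \eqref{e:test}.
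\end{proof}

\section{Concentration of the Invariant Measure.}\label{s:conc}

We prove Theorem~\ref{t:main}, assuming Theorem~\ref{t:free} for now.

\begin{proof}[Proof of Theorem~\ref{t:main}]
\step1 The law of $b=B/h$ is proportional to $e^{-F(hb)/T}\gamma(db)$. Here $\gamma$ is the law of $\Pi1+h^{-1}\sqrt T\,\Pi\xi$, and $\xi$ is white noise on $\Omega$. We claim that $\gamma$ satisfies a large deviation principle in $H^{-1}$ with speed $h^2/T$ and good rate function $\frac12\|b-1\|_2^2$.

Let $P_k$ project onto the first $k$ Dirichlet eigenfunctions of $\Omega$, and let $\lambda_k$ denote the eigenvalues. The covariance of $P_k\Pi\xi$ tends to the identity, which gives the claim for each projection. The mean square of $\|\Pi\xi\|_{H^{-1}}$ is
\[
\sum_pa^{-2}\|\mathbf 1_p\|_{H^{-1}}^2\le C|\ln\eps|=o(h^2/T).
\]
Unit linear functionals of $(1-P_k)\Pi\xi\in H^{-1}$ have variance at most $1/\lambda_{k+1}$. By Gaussian concentration, for small $\eps$,
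\[
\gamma\big(\|(1-P_k)(b-\Pi1)\|_{H^{-1}}>\delta\big)\le\exp\big(-\lambda_{k+1}\delta^2h^2/(8T)\big).
\]
The projections are thus exponentially good approximations, and the claim follows \cite[Section 4.2]{DZ}.

\step2 By Lemma~\ref{l:lip}, the functions $h^{-1}\sqrt{F(hb)}$ extend to nonnegative, uniformly Lipschitz functions on $H^{-1}$. By Theorem~\ref{t:free}, their squares converge to $F_\Lambda$ uniformly on compact sets. Varadhan's lemma now gives the large deviation principle for $\bP$. The concentration estimate follows from \eqref{e:convex} and the Poincar\'e inequality.

\step3 Let $\varphi\in C_c^\infty(\Omega)$, let $f=\dd^*\Pi\varphi$, and let $\Delta_a$ be the five point Laplacian of mesh $a$. Then $\dd f=-a^2\Pi\Delta_a\varphi$, and so
\[
\int\mu\varphi=\int B\varphi-\int(B-h)\Delta_a\varphi-\partial_fG .
\]
Integration by parts and Lemma~\ref{l:lip} give $\bE(\partial_fG)^2=T\bE\,\partial_f^2G\le C_\varphi T$. Since $\Delta_a\varphi\to\Delta\varphi$ in $H^1_0$, dividing by $h$ proves the last assertion.
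\end{proof}

\section{Asymptotics of the Free Energy.}\label{s:free}

To apply Proposition~\ref{p:test} we must estimate the real circulation $\dd\eta$ from its values modulo $2\pi$. Rounding each value produces a positive density of errors. The next result corrects almost all of them, up to a small polarization $\zeta$.

We work on the whole lattice, with the sup distance in lattice units. A field is \emph{$L$-local} if each of its values depends only on $\eta$ within distance $L$. It is \emph{odd} if it changes sign almost surely when $\eta$ does.

\begin{proposition}\label{p:dec}
For every $M\ge40$ there is $\tau_0>0$ with the following property. Let the $\eta_e$ be i.i.d.\ with an even density on $[-\pi,\pi]$, and suppose $\EE e^{t\eta_e}\le e^{\tau t^2}$ for all $t$, where $\tau\le\tau_0$. Put $L_0=\tau^{-1/3}$ and $L_{k+1}=L_k^{3/2}$. For each $k$ there are odd $L_k$-local fields $\Theta^k,q^k$ on plaquettes and $\zeta^k$ on edges such that
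\begin{equation}\label{e:dec}
\Theta^k=\dd\eta+2\pi\,\dd\zeta^k+2\pi q^k,
\end{equation}
and the following hold.
\begin{enumerate}
\item[(a)] $\Theta^k(x)$ is a function of the variables $e^{i\dd\eta_y}$ with $|y-x|\le L_k$.
\item[(b)] $q^k$ is integer valued, $|q^k|\le L_k$, and $\PP(q^k(x)\ne0)\le L_k^{-M}$.
\item[(c)] $\ln\EE e^{\ip{\zeta^k}f}\le\tau^4\|f\|^2$ for finitely supported $f$ with $\|f\|_\infty\le L_k^{-6/5}$.
\end{enumerate}
\end{proposition}

We defer the proof to Section~\ref{s:dec}. By Lemma~\ref{l:lip} and the continuity of $F_\Lambda$, it suffices to prove Theorem~\ref{t:free} for $b\in C_c^\infty(\Omega)$ and $b_\eps=\Pi b$.

\begin{proof}[Proof of Theorem~\ref{t:free}, upper bound]
Fix $m\in C_c^\infty(\Omega)$. Let $\mathbf a=\nabla^\perp\Delta^{-1}(b-m)$, with the Dirichlet Laplacian, and put $\alpha^0_e=\int_e\mathbf a$. Then $\|\alpha^0\|\to\|b-m\|_{H^{-1}}$.

Round the numbers $x_p=\frac h{2\pi}\int_pm$ independently to adjacent integers $q_p$ with mean $x_p$. The variance of $q_p$ is at most $|x_p|$. The Dirichlet Green's function $\mathcal G=(\dd\dd^*)^{-1}$ satisfies $\mathcal G(p,p)\le\frac1{2\pi}|\ln\eps|+C$. The potential
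\[
\alpha=h\alpha^0+2\pi\,\dd^*\mathcal G(x-q)
\]
has $\dd\alpha_p\equiv h\int_pb$ modulo $2\pi$. The mean of $\|\alpha\|^2$ is at most
\[
h^2\|\alpha^0\|^2+h\|m\|_{L^1}(|\ln\eps|+C).
\]
By \eqref{e:Q} and \eqref{e:lip}, $F(h\Pi b)=F(\alpha)\le\frac12(1+2T/\vk)\|\alpha\|^2$. Take the mean, divide by $h^2$, and use \eqref{e:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}, lower bound]
Since $F\ge0$ and $F_0=0$, we may assume $\Lambda>0$. Fix $\phi\in C_c^\infty(\Omega)$ with $\|\phi\|_\infty<\Lambda/2$. By density, it suffices to show that
\begin{equation}\label{e:goal}
\liminf h^{-2}F(h\Pi b)\ge I:=\int b\phi-\tfrac12\|\nabla\phi\|_2^2 .
\end{equation}
Choose $s,\theta\in(0,\frac14)$ such that $\|\phi\|_\infty<(\frac12-\theta)(1-2s)\Lambda$. With $r_1=a^{1-s}$ and $r_2=a^s$, we then have for small $\eps$
\begin{equation}\label{e:sub}
h\|\phi\|_\infty\le(\tfrac12-\theta)\ln(r_2/r_1).
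\end{equation}
Fix open sets with $\operatorname{supp}\phi\subset U\Subset U'\Subset\Omega$. Take a field $\mathbf a$, smooth on $\bar\Omega$, with $\curl\mathbf a=b$, and let $\alpha_e=h\int_e\mathbf a$. Then $\|\alpha\|_\infty\le Cha$ and $\|\alpha\|^2\le Ch^2$.

We will choose a small $\delta$, then a large $M$, then a large $\beta$, and finally let $\eps\to0$. The constants $C,c$ do not depend on these four parameters.

\step1 \emph{The noise.} As $\beta\to\infty$ we have $w(\pi)\to0$, and $\sigma^2:=\EE_0\eta_e^2$ satisfies $\beta\sigma^2\to1$. Also $\PP_0(|\eta_e|>t)\le Ce^{-c\sqrt\beta t^2}$. So Proposition~\ref{p:dec} applies with $\tau=C\beta^{-1/2}$. Choose $k$ so that $L=L_k\in[a^{-s/15},a^{-s/10}]$, and drop the index $k$.

With $v=e^{\beta\cos t}/I_0(\beta)$, we have $\int w'^2/w\le\int v'^2/v\le\beta$. Hence the second moment of $d\PP_\alpha/d\PP_0$ is at most $e^{2\beta\|\alpha\|^2}$ for small $\eps$. Thus every event $\mathcal B$ satisfies
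\begin{equation}\label{e:CS}
\PP_\alpha(\mathcal B)\le\PP_0(\mathcal B)^{1/2}e^{C\beta h^2}.
\end{equation}
Taylor expansion at $t=\alpha_e=0$ gives
\begin{equation}\label{e:mgf}
\ln\EE_\alpha e^{t\eta_e}=(1-w(\pi))t\alpha_e+\tfrac12\sigma^2t^2+O_\beta(|t|^3+|\alpha_e|^3).
\end{equation}

\step2 \emph{Test functions.} Tile the lattice by blocks of $\lceil L\rceil\times\lceil L\rceil$ plaquettes, and keep the blocks that meet $U'$. Let $N=\lceil\delta^3\beta h^2/\ln(1/a)\rceil=O(|\ln\eps|)$. Let $\mathfrak N$ be the set of measures $\nu$ having at most $N$ atoms, placed at centres of blocks, with integer weights of modulus at most $4L^3$. Then
\begin{equation}\label{e:count}
|\mathfrak N|\le a^{-3N}\le e^{4\delta^3\beta h^2}.
\end{equation}
Let $D_r$ be the disc of radius $r$ about the origin. For $\nu\in\mathfrak N$ put $\nu_r=\nu*\mathbf 1_{D_r}$, and
\[
\psi_\nu=\int_{r_1}^{r_2}(\mathbf 1_U\nu_r)*\mathbf 1_{D_r}\,\frac{dr}{\pi r^3},\qquad
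\cN_\nu=\int\psi_\nu\,d\nu=\int_{r_1}^{r_2}\!\int_U\nu_r^2\,\frac{dx\,dr}{\pi r^3}.
\]
We have $\int_0^\infty|\widehat{\mathbf 1}_{D_r}(\xi)|^2\frac{dr}{\pi r^3}=2\pi|\xi|^{-2}$. So Cauchy-Schwarz and Plancherel give $\|\nabla\psi_\nu\|_2^2\le2\pi\cN_\nu$. Also
\[
\|\nabla\psi_\nu\|_\infty\le CNL^3/r_1,\qquad\|\psi_\nu\|_{L^1}\le CNL^3r_2^2 .
\]
Set $\Psi_\nu=h\phi+\psi_\nu$, $f_\nu=\dd^*\Pi\Psi_\nu$ and $S_\nu=h^2+\cN_\nu$. The function $\Psi_\nu$ is supported in $U'$. By Jensen's inequality, $\|f_\nu\|\le\|\nabla\Psi_\nu\|_2$. The cross term $2h\int\nabla\phi\cdot\nabla\psi_\nu=-2h\int\psi_\nu\Delta\phi$ tends to zero. Hence, uniformly in $\nu$,
\begin{equation}\label{e:f}
\begin{gathered}
\|f_\nu\|^2\le h^2\|\nabla\phi\|_2^2+2\pi\cN_\nu+o(1)\le CS_\nu,\\
\|f_\nu\|_\infty\le a\|\nabla\Psi_\nu\|_\infty\le a^{s/2}\le L^{-5},\qquad
\ip\alpha{f_\nu}=h^2\int b\phi+o(1).
\end{gathered}
\end{equation}

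Now $\nu_r$ is integer valued, so $|\nu_r|\le\nu_r^2$. Therefore
\[
\ln\frac{r_2}{r_1}\,\Big|\int\phi\,d\nu\Big|
=\Big|\int_{r_1}^{r_2}\!\int_U\phi\,\nu_r\frac{dx\,dr}{\pi r^3}\Big|+O(NL^3r_2)
\le\|\phi\|_\infty\cN_\nu+o(1).
\]
Together with \eqref{e:sub}, this gives
\begin{equation}\label{e:int}
\int\Psi_\nu\,d\nu\ge(\tfrac12+\theta)\cN_\nu-o(1).
\end{equation}

\step3 \emph{Exceptional events.} Let $\mathcal B_1$ be the event that $q\not\equiv0$ on more than $N$ blocks. The blocks split into a bounded number of families, within each of which the restrictions of $q$ are independent. By (b), for large $M$,
\[
\PP_0(\mathcal B_1)\le C(Ca^{-2}L^{2-M})^{cN}\le e^{-cM\delta^3\beta h^2}.
\]
Let $\mathcal B_2$ be the event that $2\pi|\ip\zeta{f_\nu}|>\delta S_\nu$ for some $\nu\in\mathfrak N$. Apply (c) to $\pm\beta^{3/2}f_\nu$, as \eqref{e:f} allows. For large $\beta$ we get
\[
\PP_0(\mathcal B_2)\le2|\mathfrak N|\,e^{-c\delta\beta^{3/2}h^2}.
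\]
By \eqref{e:CS} and \eqref{e:count}, we can choose $M$ and then $\beta$ so that
\begin{equation}\label{e:bad}
\PP_0(\mathcal B_1\cup\mathcal B_2)+\PP_\alpha(\mathcal B_1\cup\mathcal B_2)\le e^{-(|I|+1)\beta h^2}.
\end{equation}
We also require $w(\pi)\le\delta$, $\beta\sigma^2\le1+\delta$ and $\beta\ge\beta_0(\delta)$.

\step4 \emph{The test.} Define
\[
\cT=\big\{|\ip\Theta{\Pi\Psi_\nu}|\le3\delta S_\nu\text{ for all }\nu\in\mathfrak N\big\}.
\]
By (a) and oddness, Proposition~\ref{p:test} applies to $\cT$. By \eqref{e:dec},
\begin{equation}\label{e:split}
\ip\Theta{\Pi\Psi_\nu}=\ip\eta{f_\nu}+2\pi\ip\zeta{f_\nu}+2\pi\ip q{\Pi\Psi_\nu}.
\end{equation}
Under $\PP_0$, the field $q$ vanishes on all blocks with probability at least $1-Ca^{-2}L^{-M}\to1$. By \eqref{e:mgf} with $\alpha=0$, and \eqref{e:f},
\[
\PP_0(|\ip\eta{f_\nu}|>\delta S_\nu)\le2e^{-c\delta^2\beta h^2}.
\]
For small $\delta$ this beats \eqref{e:count}. With \eqref{e:bad}, we conclude that $\PP_0(\cT)\to1$.

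Next consider a sample in $\cT\setminus(\mathcal B_1\cup\mathcal B_2)$. Move the charge of $q$ in each block to the centre of that block. This produces some $\nu\in\mathfrak N$, and changes the last term of \eqref{e:split} by $O(NL^4a^{s/2})=o(1)$. By \eqref{e:int}, this $\nu$ satisfies
\begin{equation}\label{e:dev}
\ip\eta{f_\nu}\le5\delta S_\nu-(1+2\theta)\pi\cN_\nu .
\end{equation}
For a fixed $\nu$, we apply Markov's inequality to $e^{-\beta\ip\eta{f_\nu}}$ and use \eqref{e:mgf} and \eqref{e:f}. The $\PP_\alpha$-probability of \eqref{e:dev} is then at most $e^{\beta X}$, where
\begin{align*}
X&=-(1+2\theta)\pi\cN_\nu-h^2\int b\phi+\tfrac12h^2\|\nabla\phi\|_2^2+\pi\cN_\nu+C\delta S_\nu\\
&\le-(I-C\delta)h^2,
\end{align*}
provided $C\delta\le2\pi\theta$. Summing over $\nu$ and adding \eqref{e:bad} gives $\PP_\alpha(\cT)\le e^{-(I-C\delta)\beta h^2}$.

Since $\beta$ is fixed and $T\to0$, Proposition~\ref{p:test} now yields
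\[
\liminf h^{-2}F(\alpha)\ge(1-3\delta)(I-C\delta).
\]
Letting $\delta\to0$ proves \eqref{e:goal}.
\end{proof}

\section{Reconstructing the Flux.}\label{s:dec}

This section proves Proposition~\ref{p:dec}. Let $Q(x,r)$ be the set of plaquettes within distance $r$ of $x$. Here $C$, $c$ and $C_1$ are absolute constants, and $L_0$ is as large as we need in terms of $M$.

We construct the fields by induction, with $\zeta^k=v^1+\dots+v^k$. Along with \eqref{e:dec}, (a) and (b), we prove that
\begin{gather}
\EE\exp\Big(L_k^{-1/12}\sum_{Q(x,L_k)}|q^k|\Big)\le1+L_k^{-2},\label{e:mass}\\
\ln\EE\,e^{2^k\ip{v^k}f}\le L_k^{-M/2}\|f\|^2\qquad\text{if }k\ge1\text{ and }\|f\|_\infty\le L_k^{-6/5}.\label{e:v}
\end{gather}
Since $L_0^{-M/2}\le\tau^4$, the bounds \eqref{e:v} up to level $k$ imply (c), by H\"older's inequality with the exponents $2^j$.

Let $\Theta^0$ be the representative of $\dd\eta$ in $(-\pi,\pi]$, and let $\zeta^0=0$. Then $|q^0|\le2$, and
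\[
\PP(q^0(x)\ne0)\le\PP(|\dd\eta_x|\ge\pi)\le2e^{-L_0^3/2}.
\]
The sum in \eqref{e:mass} is at most $18L_0^2$, so all claims hold for $k=0$.

Assume that they hold up to level $k$, and write
\[
L=L_k,\qquad L'=L^{3/2},\qquad R=L'/100,\qquad D=L^{1/10}.
\]

\step1 \emph{Measuring charge.} Let $\chi(y)$ equal $1$ for $|y|\le L^{5/4}$, vanish for $|y|\ge R$, and be affine in $\ln|y|$ in between. Then
\[
\|\dd^*\chi\|^2\le\frac C{\ln L},\qquad\|\dd^*\chi\|_\infty\le\frac{CL^{-5/4}}{\ln L}.
\]
Put $\chi_y=\chi(\cdot-y)$ and $S(y)=\frac1{2\pi}\ip{\Theta^k}{\chi_y}$. By \eqref{e:dec},
\[
S(y)=\ip{q^k}{\chi_y}+\xi(y),\qquad\xi(y):=\ip{\tfrac1{2\pi}\eta+\zeta^k}{\dd^*\chi_y}.
\]
For $t=\pm100M\ln L$, the Cauchy-Schwarz inequality and (c) give $\ln\EE e^{t\xi(y)}\le C\tau t^2/\ln L$. If $\tau_0$ is small in terms of $M$, it follows that
\begin{equation}\label{e:xi}
\PP(|\xi(y)|>\tfrac1{10})\le L^{-5M}.
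\end{equation}

Let $Y=\sum_{Q(x,L')}|q^k|$. Cover $Q(x,L')$ by $CL$ boxes of radius $L$, and split them into $C_1$ families within which the restrictions of $q^k$ are independent. By \eqref{e:mass} and H\"older's inequality,
\begin{equation}\label{e:Y}
\EE\exp\big(Y/(C_1L^{1/12})\big)\le2,\qquad\text{and so}\qquad\PP(Y>D)\le L^{-5M}.
\end{equation}

\step2 \emph{The correction.} Order the plaquettes by decreasing $|S|$, breaking ties lexicographically. Call $y$ \emph{selected} if it comes first in $Q(y,3R)$. Selected plaquettes are more than $3R$ apart. Let $\mathsf c(y)$ be the integer nearest to $S(y)$, with ties resolved toward zero, if $y$ is selected and this integer has modulus at most $D$. Otherwise let $\mathsf c(y)=0$. Define
\[
\Theta^{k+1}=\Theta^k-2\pi\mathsf c,\qquad g=q^k-\mathsf c .
\]

Call a nonempty subset of $\operatorname{supp}g$ a \emph{small cluster} if
\begin{itemize}
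\item its diameter is at most $2R$, and its distance to the rest of $\operatorname{supp}g$ exceeds $3R$;
\item on it, $\sum g=0$ and $\sum|g|\le2D$.
\end{itemize}
Distinct small clusters are disjoint. In each one, transport all charges to its lexicographically first plaquette, moving horizontally and then vertically. This defines a field $v^{k+1}$ on edges such that $\dd v^{k+1}$ is the restriction of $g$ to the small clusters. Each cluster contributes at most $8RD$ to $\sum|v^{k+1}|$. Set $q^{k+1}=g-\dd v^{k+1}$.

The new fields are odd and $L'$-local, and they satisfy \eqref{e:dec} and (a). Moreover $|q^{k+1}|\le|q^k|+|\mathsf c|\le L'$.

\step3 \emph{Isolated errors are removed.} Fix $x$, and consider the event on which, within $Q(x,20R)$, the support of $q^k$ has diameter at most $3L$, $\sum|q^k|\le D$, and $|\xi|\le\frac1{10}$. Values of $q^k$ more than $3L$ apart are independent. So by (b), \eqref{e:xi} and \eqref{e:Y}, this event fails with probability at most
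\[
CL^{6-2M}+CL^{3-5M}\le(L')^{-M}.
\]
We claim that $q^{k+1}(x)=0$ on this event, which proves (b).

If $q^k$ vanishes on $Q(x,20R)$, then $g(x)=0$ and we are done. Otherwise, let $z$ be a point of its support there, and let $d$ be its total charge there. For $y\in Q(x,19R)$ we have
\begin{equation}\label{e:profile}
|S(y)-d\chi(z-y)|\le\tfrac1{10}+CDL\cdot L^{-5/4}\le\tfrac15 .
\end{equation}
So for such $y$, $\mathsf c(y)\ne0$ forces $d\ne0$ and $|y-z|<R$. If $|x-z|>R$, then $g(x)=0$. We may thus assume $|x-z|\le R$.

If $d\ne0$, the first plaquette $y$ of $Q(z,R)$ has $|S(y)|\ge|S(z)|\ge|d|-\frac15$. By \eqref{e:profile}, $y$ is selected and $\mathsf c(y)=d$. No other plaquette of $Q(z,R)$ is selected. Thus, whether or not $d=0$, the restriction of $g$ to $Q(x,19R)$ is supported in $Q(z,R)$, has total charge zero, and has $\sum|g|\le2D$. Its support is empty or a small cluster, which proves the claim.

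\step4 \emph{The exponential moments.} Let $Y'=\sum_{Q(x,L')}|q^{k+1}|$. Then $Y'\le Y+CD$. Since $(L')^{1/12}=L^{1/8}$, \eqref{e:Y} gives $\EE\exp(2Y'/L^{1/8})\le C$. Also $\PP(Y'>0)\le9(L')^{2-M}$. By Cauchy-Schwarz, \eqref{e:mass} holds at level $k+1$.

For \eqref{e:v}, partition the edges into boxes $Q$ of side comparable to $L'$, and let $X_Q=\ip{v^{k+1}}{f\mathbf 1_Q}$. These variables have mean zero, by oddness, and they split into $C_1$ families of independent variables. Only boundedly many small clusters contribute to each box, so
\[
|X_Q|\le CL'D\,\|f\mathbf 1_Q\|_\infty .
\]
If $X_Q\ne0$, then $q^k\ne0$ or $|\xi|>\frac1{10}$ somewhere within distance $CL'$ of $Q$. This has probability at most $C(L')^2L^{-M}$. Hence
\[
\EE X_Q^2\le(L')^{5-2M/3}\|f\mathbf 1_Q\|^2 .
\]
We have $D=(L')^{1/15}$ and $C_14^{k+1}\le(L')^{1/100}$. So $C_12^{k+1}|X_Q|\le1$ when $\|f\|_\infty\le(L')^{-6/5}$. H\"older's inequality, and the bound $e^t\le1+t+t^2$ for $|t|\le1$, now give
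\[
\ln\EE\,e^{2^{k+1}\sum_QX_Q}\le C_14^{k+1}\sum_Q\EE X_Q^2\le(L')^{6-2M/3}\|f\|^2 .
\]
Since $M\ge40$, this is \eqref{e:v} at level $k+1$. The induction is complete.\qed

\section{Fixed Positive Temperature.}\label{s:sharp}

At a fixed temperature, fluctuations deplete the condensate and weaken the screening. The next lemma quantifies the depletion.

\begin{lemma}\label{l:dep}
There are $c,T_0>0$, depending only on $\vk$, such that for each $T<T_0$ there is $R$ with the following property. Every square $Q$ of $R\times R$ vertices at lattice distance at least $R$ from $\partial\Omega_a$ satisfies $R^{-2}\sum_Q\bE_0n_x\le1-cT$.
\end{lemma}

\begin{proof}
Here $o(1)$ refers to $T\to0$, uniformly in $R\ge R(T)$. Lemma~\ref{l:mod} gives $\bE_0n_x\ge1-o(1)$ near $Q$. By \eqref{e:virial}, the quantities $\bE_0n_x$, $\bE_0n_x^2$ and $\bE_0\re\bar u_xu_y$ for $y\sim x$ are then all $1+o(1)$.

Let $V$ be a vector field in the variable $u$ with constant divergence, and let $\Xi=VH_0-T\operatorname{div}V$. Integration by parts gives $\bE_0[g\Xi]=T\bE_0[Vg]$, and in particular $\bE_0\Xi^2=T\bE_0[V^2H_0]$. Hence
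\begin{equation}\label{e:CR}
\bE_0g^2\ge T\,(\bE_0Vg)^2/\bE_0[V^2H_0].
\end{equation}
Let $f$ be a real normalized Dirichlet eigenfunction of $Q$, with eigenvalue $\lambda\in(0,8)$. We use \eqref{e:CR} for two kinds of flow.

For the shifts $u\mapsto u+t\omega f$ with $\omega\in\{1,i\}$, take $g=\re\bar\omega\ip{\nabla u}{\nabla f}$. Then $Vg=\lambda$ and, by rotation invariance,
\[
\bE_0V^2H_0=\lambda+\vk\sum f_x^2(2\bE_0n_x-1)=\lambda+\vk+o(1).
\]
For the dilations $u\mapsto e^{tf}u$, take $g=\ip{n-1}f$. Then $\bE_0Vg=2+o(1)$, and
\[
V^2H_0=\sum_e\big(2f_x^2n_x+2f_y^2n_y-(f_x+f_y)^2\re\bar u_xu_y\big)+\vk\sum_xf_x^2(4n_x^2-2n_x)
\]
has mean $\lambda+2\vk+o(1)$.

The families $\{f\}$ and $\{\nabla f/\sqrt\lambda\}$ are orthonormal. So Bessel's inequality gives
\[
\sum_{e\cap Q\ne\emptyset}\bE_0|\nabla u_e|^2+\vk\sum_Q\bE_0(n_x-1)^2
\ge T\sum_\lambda\Big(\frac{2\lambda}{\lambda+\vk}+\frac{4\vk}{\lambda+2\vk}-o(1)\Big).
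\]
The two fractions add up to $2+\frac{2\vk\lambda}{(\lambda+\vk)(\lambda+2\vk)}$, and at least half of the eigenvalues lie in $[4,8]$. Hence the right side is at least $(2+c)TR^2$. Summing \eqref{e:virial} over $Q$ now gives $\vk\sum_Q(1-\bE_0n_x)\ge cTR^2-CR$. It remains to take $R$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Here $h_*=1+\xi_m=\Delta\xi_m$. Put $\alpha^*_e=\int_e\nabla^\perp\xi_m$, so that $\dd\alpha^*=a^2\Pi h_*$. For $\varphi\in C_c^\infty(\Omega)$ let $f=\dd^*\Pi\varphi$. Tiling by the squares of Lemma~\ref{l:dep}, and using \eqref{e:Q} near the boundary, we find
\[
\limsup\cQ(\alpha^*)\le(1-cT)\|\nabla\xi_m\|_2^2,\qquad\limsup\cQ(f)\le(1-cT)\|\nabla\varphi\|_2^2 .
\]
Let $X=\partial_fF-\int(B-h)\Delta_a\varphi$. Integration by parts in the marginal law of $\alpha^\perp$, with Lemma~\ref{l:lip}, gives $\bE X^2=T\bE\,\partial_fX\le C_\varphi T$. So $X/h\to0$ in probability.

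On the event $\|B/h-h_*\|_{H^{-1}}\le\delta$, Lemma~\ref{l:lip} gives
\[
h^{-1}\sqrt{2F(B)}\le\sqrt{\cQ(\alpha^*)}+C\delta+o(1).
\]
By \eqref{e:lip}, on this event we therefore have
\[
\frac Xh\ge\int\nabla\xi_m\cdot\nabla\varphi-(1-cT)\|\nabla\xi_m\|_2\|\nabla\varphi\|_2-C_\varphi\delta-o(1).
\]
Choose $\varphi$ close to $\xi_m$ in $H^1_0$, and then $\delta$ small. The right side is then bounded below by a positive constant, so the probability of the event tends to zero.
\end{proof}

\appendix
\section{Ergodicity.}\label{s:erg}

We prove Proposition~\ref{p:erg}. The generator of \eqref{e:SGE} is
\[
\mathcal L=Te^{G/T}\operatorname{div}(e^{-G/T}\mathsf M\nabla\,\cdot\,),
\]
where $\mathsf M$ is a constant positive diagonal matrix. The second derivatives of $G$ are bounded by $C(1+G)$, so $\mathcal LG\le C(1+G)$. The drift is bounded on sublevel sets of $G$. Hence there is no explosion.

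The coordinates $(\tilde u,\alpha^\perp,\chi)$ have constant Jacobian. In them, gauge transformations with mean zero act by translating $\chi$, and they preserve both $G$ and $\mathsf M$. So on functions of $(\tilde u,\alpha^\perp)$ the generator has the same divergence form, with a smooth positive definite matrix that does not depend on $\chi$. Thus $(\tilde u,\alpha^\perp)$ is a conservative elliptic diffusion, reversible for $e^{-G/T}d\tilde u\,d\alpha^\perp$. This measure is finite because $\dd$ is injective on $\operatorname{ran}\dd^*$. The transition densities are smooth and positive, so Doob's theorem gives uniqueness and convergence in total variation.\qed

\end{document}
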